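\documentclass[reqno]{amsart}
\usepackage[centering,textwidth=6.5in,textheight=9in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\pa{\partial}

\begin{document}

\title{Non-ergodicity of magnetic stadium billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The billiard in the Bunimovich stadium is hyperbolic and ergodic. We prove that a constant magnetic field destroys both properties: for almost every field strength, however small, there are infinitely many elliptic islands. The same holds for every symmetric stadium with smooth convex caps and a curvature jump, and, with no field, for the three-dimensional stadium of revolution at almost every value of the angular momentum.
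\end{abstract}

\maketitle

\section{Introduction}

A {\it magnetic billiard} describes a charged particle confined to a planar domain $Q$ in a constant perpendicular magnetic field. The particle travels at unit speed along {\it Larmor circles} of curvature $\beta>0$ and is reflected elastically at $\Gamma=\pa Q$. The ordinary billiard is the case $\beta=0$. These systems were introduced by Robnik and Berry \cite{RB85}.

The basic example of a chaotic convex billiard is the stadium, which Bunimovich \cite{Bu79} proved to be hyperbolic and ergodic. Chaotic stadia with non-circular caps were found later \cite{Do91,DM03}. The stadium in a magnetic field has become a standard model in mesoscopic physics and quantum chaos \cite{MRW92,HS02}, and it is natural to ask whether it stays ergodic when the field is weak. The known results do not reach this question from either side. Berglund and Kunz \cite{BK96} proved that a magnetic billiard in a convex $C^6$ table is never ergodic, because it has invariant curves near the boundary. The stadium is not $C^2$, and at $\beta=0$ a curvature jump is known to destroy such curves \cite{Hu87}. In the other direction, Tasn\'adi \cite{Ta97} and Gutkin \cite{Gu01} constructed hyperbolic magnetic billiards. Gutkin's examples include Bunimovich flowers, but his criterion requires the boundary curvature to satisfy $|\kappa|\ge\beta$, which excludes flat walls.

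In this paper a {\it stadium} is a convex $C^1$ table $Q$, symmetric about both coordinate axes, and bounded by two horizontal segments of length $L>0$ and two caps. Each cap is a $C^\infty$ arc with curvature $\kappa\ge0$, and its curvature $\kappa_\ast$ at the two end points is positive. See Fig.~\ref{table}. Semicircular caps give the Bunimovich stadium, and half-ellipses give the elliptical stadia.

\begin{figure}[h]
\begin{tikzpicture}[scale=1.1]
\draw[thick] (-2,-1.2) -- (2,-1.2) arc (-90:90:1.2) -- (-2,1.2) arc (90:270:1.2);
\foreach \r in {0,180}{
\draw[blue,rotate=\r] (-1.33,-1.2) to[bend left=20] (0,-1.2) to[bend left=20] (1.33,-1.2)
 to[bend left=15] (2.31,-1.16) to[bend left=9] (2.85,-0.85) to[bend left=9] (3.16,-0.31)
 to[bend left=9] (3.16,0.31) to[bend left=9] (2.85,0.85) to[bend left=9] (2.31,1.16)
 to[bend left=15] (1.33,1.2);}
\filldraw (2,-1.2) circle(.03) node[below]{$P_-$};
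\filldraw (2,1.2) circle(.03) node[above]{$P_+$};
\node[right] at (3.2,0){$\Gamma_c$};
\node[below] at (0,-1.2){$L$};
\end{tikzpicture}
\caption{A sketch of a skipping orbit with $M=3$ reflections on each flat side and $N=6$ reflections on each cap.}
\label{table}
\end{figure}

\begin{thm}\label{mainthm}
Let $Q$ be any stadium. For Lebesgue almost every $\beta>0$, the magnetic billiard in $Q$ has infinitely many elliptic islands. For all $\beta$ in an open subset of $(0,\infty)$ of full measure, it is neither ergodic nor hyperbolic.
\end{thm}

An elliptic island is an invariant neighborhood of an elliptic periodic orbit with nonzero twist; see \S\ref{twist}. A particle of unit mass and charge with energy $E$ in a field $B$ has $\beta=|B|/\sqrt{2E}$. So for {\it every} stadium and {\it every} nonzero field, ergodicity fails on almost every energy surface.

The islands are produced by an explicit arithmetic condition. Let $\cW$ be the set of positive irrational numbers $[a_0;a_1,a_2,\dots]$ for which both sequences $(a_{2j})$ and $(a_{2j+1})$ of partial quotients are unbounded. Let $\Gamma_c$ be the right cap, and set
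\begin{align}\label{alpha}
\alpha(\beta)=\frac{L\,\beta^{1/2}(\kappa_\ast+\beta)^{1/6}}{\int_{\Gamma_c}(\kappa+\beta)^{2/3}\,ds}.
\end{align}

\begin{thm}\label{arith}
If $\alpha(\beta)\in\cW$, then the magnetic billiard in $Q$ has infinitely many elliptic islands. They surround periodic orbits with $M$ reflections on each flat side and $N$ reflections on each cap, where $N\to\infty$ and $M/N\to\alpha(\beta)$.
\end{thm}

For example, the Bunimovich stadium with caps of radius $1$ has $\alpha(\beta)=\frac L\pi\sqrt{\beta/(1+\beta)}$. If $L=\pi$ and $\beta=\sinh^2(1/n)$ for an integer $n\ge1$, then $\alpha(\beta)=\tanh(1/n)=[0;n,3n,5n,\dots]\in\cW$.

Angular momentum can take the place of the field. The {\it stadium of revolution} $K_L\subset\bR^3$ is the set of points within distance $1$ of a segment of length $L$. The ordinary billiard in $K_L$ preserves the angular momentum $J\in[-1,1]$ about the axis, and the motion at $J=0$ is that in the planar Bunimovich stadium. By symmetry it suffices to consider $J>0$.

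\begin{thm}\label{capsule}
Let $L>0$. If $LJ/(\pi\sqrt{1-J^2})\in\cW$, and hence for almost every $J\in(0,1)$, the billiard in $K_L$ with angular momentum $J$, taken modulo rotations, has infinitely many elliptic islands. It is not ergodic for all $J$ in an open subset of $(0,1)$ of full measure.
\end{thm}

Our strategy is to follow the orbits that skip along the boundary and cross the four junctions almost symmetrically. Such a crossing is a critical point for the change in action caused by the curvature jump. These orbits close up when $M/N=\alpha+O(N^{-2})$, and then their rescaled return maps converge to an explicit polynomial map. We show that this map has a twisting elliptic fixed point for an interval of values of $N(M-\alpha N)$. If $\alpha\in\cW$, this interval is visited infinitely often.

\begin{remark}
Theorem \ref{mainthm} rules out ergodicity on any interval of field strengths. We do not decide whether the remaining closed null set contains an ergodic parameter.
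\end{remark}

\begin{remark}
Bunimovich and Grigo \cite{BG18} found elliptic orbits in a large class of $C^2$ smoothings of the stadium. Clarke and Ram\'{\i}rez-Ros \cite{CR24} studied orbits that slide across curvature jumps in ordinary billiards, and obtained symbolic dynamics for them. In dimension three, Wojtkowski \cite{Wo90} constructed linearly stable orbits in certain tables with hemispherical walls. De Simoi \cite{DS09} used a Diophantine condition to obtain infinitely many islands for almost every parameter in a model of Fermi acceleration.
\end{remark}

\begin{remark}
Several of our tools are classical. It is standard to treat a run of reflections on one circular arc as a single shear; see \cite{CM06}, and \cite{JZ21} for runs along a nearly flat arc. Section \ref{cap} adapts the coordinates of Lazutkin \cite{La73} and Marvizi--Melrose \cite{MM82} to the plane of Larmor centers, which is used as a phase space in \cite{BM16}. Rescaling a return map to a polynomial map is a well-known way to detect islands; see for instance \cite{TR98}.
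\end{remark}

\section{Preliminaries}

\subsection{The billiard map}
Fix $\beta>0$ and put $R=1/\beta$. By the mirror symmetry of $Q$ we may assume that Larmor circles are traversed clockwise. Let $\gamma(s)$ be the counterclockwise arc-length parametrization of $\Gamma$, and let $n(s)$ be the inner unit normal. We arrange that $\Gamma_c=\gamma([-\ell,\ell])$, with end points $P_\pm=\gamma(\pm\ell)$. We write
\[
k=\kappa+\beta,\qquad k_\ast=\kappa_\ast+\beta,\qquad\text{so that}\quad 1+R\kappa=Rk .
\]
The phase space is $\cM=\Gamma\times(0,\pi)$, where the second coordinate $\theta$ is the angle from $\gamma'(s)$ to the velocity after the reflection. The billiard map $F$ is defined almost everywhere on $\cM$ and preserves $\sin\theta\,ds\wedge d\theta$; see \cite{BK96}. Ergodicity refers to this measure, so Larmor circles that never meet $\Gamma$ play no role. We call $F$ {\it hyperbolic} if its Lyapunov exponents are nonzero almost everywhere. The rotation of the plane by $\pi$ induces an involution $I$ of $\cM$ that commutes with $F$.

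An orbit segment is {\it regular} if its reflections are transversal and avoid the four junctions, and its arcs otherwise lie in the interior of $Q$. Along such a segment $F$ is $C^\infty$ in $(s,\theta,\beta)$.

\subsection{Larmor centers}
A particle that arrives at $\gamma(s)$ with velocity $\cos\theta\,\gamma'-\sin\theta\,n$ moves on the circle with center
\begin{align}\label{center}
\xi=\gamma(s)-R\big(\cos\theta\,n(s)+\sin\theta\,\gamma'(s)\big).
\end{align}
The reflection replaces $\theta$ by $-\theta$ in this formula, so it reflects $\xi$ in the normal line at $\gamma(s)$. Let $\Omega$ be the Euclidean area form on the plane of centers. Differentiating \eqref{center} gives
\begin{align}\label{area}
\Omega=R\sin\theta\,ds\wedge d\theta .
\end{align}
This form is invariant under $\theta\mapsto-\theta$. Thus the center is a local coordinate on $\cM$ in which $F$ preserves area.

\subsection{Twist points}\label{twist}
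Consider a fixed point of a $C^\infty$ area-preserving map with multipliers $\Lambda,\bar\Lambda$, where $|\Lambda|=1$ and $\Lambda^j\ne1$ for $1\le j\le4$. In a complex linear coordinate the map has Taylor series $z\mapsto\Lambda z+\sum_{i+j\ge2}g_{ij}z^i\bar z^j$. A change of variable tangent to the identity reduces it to $z\mapsto\Lambda z+Cz^2\bar z+O(|z|^4)$, where
\begin{align}\label{birkhoff}
C=g_{21}+\frac{(1-2\Lambda)g_{20}g_{11}}{\Lambda^2-\Lambda}+\frac{|g_{11}|^2}{1-\bar\Lambda}+\frac{2|g_{02}|^2}{\Lambda^2-\bar\Lambda}.
\end{align}
In the same way, a vector field $\dot z=i\omega z+\sum_{i+j\ge2} g_{ij}z^i\bar z^j$ with $\omega>0$ reduces to $\dot z=i\omega z+C_0z^2\bar z+O(|z|^4)$, where
\begin{align}\label{hopf}
C_0=g_{21}+\frac i\omega\Big(g_{20}g_{11}-|g_{11}|^2-\frac23|g_{02}|^2\Big).
\end{align}
See \cite[\S3.5 and \S4.7]{Ku04}, where the coefficients carry factorials.

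We call the fixed point a {\it twist point} if $C\ne0$, that is, if its first Birkhoff coefficient is nonzero. By \eqref{birkhoff}, twist points persist under $C^3$-small area-preserving perturbations. If $0<\arg\Lambda<\pi/4$, then a twist point of a map is also one of its square, whose coefficient is $2\Lambda C$.

We use Moser's twist theorem in the following form \cite{Mo62,La93}. Every neighborhood of a twist point contains an invariant disk around it. A subset of positive area of this disk is filled by smooth invariant curves, on each of which the map is smoothly conjugate to a rotation. On such a curve the tangential Lyapunov exponent is zero, and so is the other one, since area is preserved. If a regular periodic point of $F$ is a twist point of its return map, we call the orbit of a small such disk an {\it elliptic island}. A single island excludes both ergodicity and hyperbolicity.

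\subsection{Rational approximations}

\begin{lem}\label{dioph}
The set $\cW$ has full measure in $(0,\infty)$. If $\alpha\in\cW$ and $\nu_0\in\bR$, then there is a sequence of pairs of positive integers $(M,N)$ with $N\to\infty$ and $N(M-\alpha N)\to\nu_0$.
\end{lem}
\begin{proof}
The Gauss map is mixing for an invariant measure equivalent to Lebesgue measure \cite[Ch.~7]{CFS82}. Its square is therefore ergodic, which gives the first assertion.

Let $p_j/q_j$ be the convergents of $\alpha\in\cW$. The numbers $\nu_j=q_j(p_j-\alpha q_j)$ alternate in sign, and $0<|\nu_j|<1/a_{j+1}$. Hence $\nu_j\to0$ along a subsequence of either prescribed sign. This settles the case $\nu_0=0$. Otherwise choose the sign of $\nu_0$, and put $(M,N)=m_j(p_j,q_j)$ with $m_j=\lceil\sqrt{\nu_0/\nu_j}\,\rceil$. Then $N(M-\alpha N)=m_j^2\nu_j\to\nu_0$.
\end{proof}

\section{Resonant passages and non-ergodicity}

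We first describe half a turn around the table in a form that covers both the magnetic stadium and the stadium of revolution. For a coordinate $x$, the symbol $O(x^j)$ denotes $x^j$ times a smooth function. The symbol $O_j$ denotes a smooth function of $(u,h)$ whose Taylor series at the origin has no terms of degree less than $j$.

\subsection{Passage maps}
In the applications $(u,h)$ will be coordinates adapted to a flat side, and $(t,\eta)$ will be coordinates adapted to a cap.

\begin{definition}
{\it Passage data} consist of two numbers $L,T>0$, a smooth map $G$ defined near the segment $[-T/2,T/2]\times\{0\}$, two smooth functions $\tau,Z$ defined near $0\in\bR^2$, and a function $\lambda$ of small $h>0$, such that
\begin{align}
G(t,\eta)&=\big(t+\eta+O(\eta^6),\ \eta+O(\eta^6)\big),\label{H1}\\
Z(u,h)&=a\big(h+ph^2-c(u-qh)^2\big)+O_3,\qquad \tau(u,h)=b(u-qh)+eh+O_2,\label{H2}\\
\lambda(h)&=\lambda_0\sqrt h\,\big(1+\lambda_1h+O(h^2)\big).\label{H3}
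\end{align}
Here $a,b,c,\lambda_0$ are positive constants and $p,q,e,\lambda_1$ are real constants. The {\it ratio} of the data is
\begin{align}\label{ratio}
\alpha=\frac{L\sqrt a}{T\lambda_0}.
\end{align}
\end{definition}

Where the square roots are positive, define
\begin{align*}
\Phi_-(u,h)=\Big(-\frac T2+\tau(u,h),\sqrt{Z(u,h)}\Big),\qquad
\Phi_+(u,h)=\Big(\frac T2-\tau(-u,h),\sqrt{Z(-u,h)}\Big).
\end{align*}
These maps are injective near the origin, because $(\tau,Z)$ has Jacobian $ab>0$ there. Let $S_M(u,h)=(u+M\lambda(h)-L,h)$. The {\it passage map} is
\begin{align}
\Pi_{M,N}=S_M\circ\Phi_+^{-1}\circ G^N\circ\Phi_- .
\end{align}
We denote the intermediate points of a passage by
\[
(t_j,\eta_j)=G^j\Phi_-(u,h)\quad(0\le j\le N),\qquad (u',h')=\Phi_+^{-1}(t_N,\eta_N),\qquad (u'',h')=S_M(u',h').
\]

\subsection{The rescaled map}
Put $A=L/2$ and $B=T/(2b)$. For $\mu\in\bR$ define the polynomial map $P_\mu(U,V)=(U'',V')$ by
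\begin{align}\label{limit}
U'=U+B(V-U^2),\qquad V'=V-U^2+U'^2,\qquad U''=U'+A(V'-\mu).
\end{align}
It is a composition of shears, so it preserves area. We will use the affine rescaling
\begin{align}\label{scale}
\Psi_N(U,V)=\Big(\delta\Big(q+\frac Uc\Big),\ \delta+\delta^2\Big(\frac Vc-p-\frac{4e}T\Big)\Big),\qquad \delta=\frac{T^2}{aN^2}.
\end{align}
A sequence of pairs $(M,N)$ is {\it resonant} if $N\to\infty$ and $\nu=N(M-\alpha N)$ stays bounded.

\begin{pro}\label{rescale}
For any passage data there is a constant $\mu_\ast$ with the following property. Let $D\subset\bR^2$ be a closed disk and let $(M,N)$ be a resonant sequence. Then $\Pi_{M,N}$ is defined on $\Psi_N(D)$ for large $N$, and
\begin{align}\label{conv}
\big\|\Psi_N^{-1}\Pi_{M,N}\Psi_N-P_{\mu(\nu)}\big\|_{C^3(D)}=O(N^{-2}),\qquad \mu(\nu)=\mu_\ast-\frac{2ac}{\alpha T^2}\,\nu .
\end{align}
Moreover, uniformly on $\Psi_N(D)$ and for $0\le j\le N$,
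\begin{align}\label{track}
\begin{gathered}
t_j=-\frac T2+\frac{jT}N+O(N^{-2}),\qquad \eta_j=\frac TN+O(N^{-3}),\\
u,u',u''=O(N^{-2}),\qquad h,h'=\delta+O(N^{-4}).
\end{gathered}
\end{align}
\end{pro}

\begin{pro}\label{limittwist}
Let $A,B>0$. For every sufficiently small $\mu>0$, the point $(\sqrt\mu,\mu)$ is a twist point of $P_\mu$ with $0<\arg\Lambda<\pi/4$.
\end{pro}

\begin{pro}\label{data}
Let $Q$ be a stadium and $\beta>0$. There are passage data with ratio $\alpha(\beta)$, and a chart $(u,h)$ on $\cM$ in which $\Omega=du\wedge dh$, with the following property. For $D$ and $(M,N)$ as above and $N$ large, we have $\Pi_{M,N}=I\circ F^{M+N}$ on $\Psi_N(D)$. The corresponding orbit segments are regular, and have $N$ reflections on $\Gamma_c$ followed by $M$ reflections on the upper side.
\end{pro}

These propositions are proved in Sections \ref{rescaling}, \ref{limitmap} and \ref{cap}, respectively. We now deduce the results on magnetic billiards.

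\begin{proof}[Proof of Theorem \ref{arith}]
Take the data of Proposition \ref{data}. Fix $\mu$ as in Proposition \ref{limittwist}, and let $D$ be a disk centered at $(\sqrt\mu,\mu)$. By Lemma \ref{dioph} there is a resonant sequence with $\mu(\nu)\to\mu$. The maps $\Psi_N^{-1}\Pi_{M,N}\Psi_N$ are $C^\infty$, preserve area, and converge to $P_\mu$ in $C^3(D)$. So for large $N$ the map $I\circ F^{M+N}$ has a twist point with $0<\arg\Lambda<\pi/4$. It is also a twist point of
\[
(I\circ F^{M+N})^2=F^{2(M+N)}.
\]
Its orbit is regular and visits each of the four boundary components in a single run, so its least period is $2(M+N)$. These periods tend to infinity, and we obtain infinitely many islands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The function \eqref{alpha} is positive and real analytic on $(0,\infty)$, and it tends to $0$ as $\beta\to0$. It is therefore nonconstant, and is a local diffeomorphism outside a discrete set. By Lemma \ref{dioph}, $\alpha(\beta)\in\cW$ for almost every $\beta$, and Theorem \ref{arith} applies. A regular periodic twist point persists under a small change of $\beta$. Hence the set of $\beta$ for which there is an island is open and has full measure.
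\end{proof}

\section{Rescaling the passage maps}\label{rescaling}

\begin{proof}[Proof of Proposition \ref{rescale}]
Note that $\delta$ is a constant multiple of $N^{-2}$. In this proof, error terms in $\delta$ or $N$ are measured in the $C^3$ norm.

\medskip
\noindent{\bf Step 1. Iterating $G$.}
Multiply the two error terms in \eqref{H1} by a cutoff function equal to $1$ near $[-T/2,T/2]\times\{0\}$, so that $G$ is defined on $\bR^2$. Use the coordinates $(t,y)$ with $y=N\eta$, and let $E(t,y)=(t+y/N,y)$. On the strip $|y|\le3T$ we have $G=E+O(N^{-5})$. The linear maps $E^j$, $|j|\le N$, preserve this strip and have uniformly bounded norms. Hence
\[
G_j:=E^{-j-1}GE^j=\mathrm{id}+O(N^{-5})\qquad\text{uniformly for }0\le j<N .
\]
Let $H_j=E^{-j}G^j$, so that $H_0=\mathrm{id}$ and $H_{j+1}=G_j\circ H_j$. Take norms on the strip $|y|\le2T$. As long as $\|H_j-\mathrm{id}\|_{C^3}\le\min\{1,T\}$, the chain rule gives
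\[
\|H_{j+1}-\mathrm{id}\|_{C^3}\le\|H_j-\mathrm{id}\|_{C^3}+\mathrm{const}\cdot N^{-5}.
\]
By induction, for large $N$,
\begin{align}\label{iterate}
G^j(t,y)=(t+jy/N,\ y)+O(\delta^2),\qquad 0\le j\le N,\quad |y|\le 2T.
\end{align}

\noindent{\bf Step 2. Entering the cap.}
Let $(u,h)=\Psi_N(U,V)$ with $(U,V)\in D$. Then $u-qh=\delta U/c+O(\delta^2)$, and a term $O_j$ becomes $O(\delta^j)$ as a function of $(U,V)$. By \eqref{H2},
\[
Z=\frac{T^2}{N^2}\Big(1+\delta\Big(\frac{V-U^2}c-\frac{4e}T\Big)+O(\delta^2)\Big).
\]
So $\Phi_-(u,h)$ has the coordinates
\begin{align}\label{enter}
t_0=-\frac T2+\delta\Big(\frac{bU}c+e\Big)+O(\delta^2),\qquad
y_0=T+\delta\Big(\frac{T(V-U^2)}{2c}-2e\Big)+O(\delta^2).
\end{align}
Together with \eqref{iterate}, this gives the estimates for $t_j$ and $\eta_j$ in \eqref{track}. In particular the orbit stays where the cutoff equals $1$. Since $T/2=bB$, we also get
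\begin{align}\label{end}
t_N=\frac T2+\delta\Big(\frac bc\big(U+B(V-U^2)\big)-e\Big)+O(\delta^2),\qquad y_N=y_0+O(\delta^2).
\end{align}

\noindent{\bf Step 3. Leaving the cap.}
Write
\[
u'=\delta\Big(-q+\frac{U'}c\Big),\qquad h'=\delta+\delta^2\Big(\frac{V'}c-p-\frac{4e}T\Big),
\]
so that $(-u',h')=\Psi_N(-U',V')$. Near $(t,y)=(T/2,T)$ introduce coordinates $(X,Y)$ by
\[
t=\frac T2+\delta\Big(\frac{bX}c-e\Big),\qquad y=T+\delta\Big(\frac{TY}{2c}-2e\Big).
\]
The computation of \eqref{enter} shows that, on any fixed disk, $\Phi_+$ takes the form
\[
(X,Y)=(U',V'-U'^2)+O(\delta).
\]
This is a small perturbation of a polynomial diffeomorphism of $\bR^2$. For large $N$ its inverse is therefore defined on any given disk, and equals $(X,Y+X^2)+O(\delta)$ there. Applying the inverse to \eqref{end} gives
\begin{align}\label{leave}
U'=U+B(V-U^2)+O(\delta),\qquad V'=V-U^2+U'^2+O(\delta).
\end{align}

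\noindent{\bf Step 4. The flat side.}
By \eqref{ratio} and the definition of $\nu$,
\[
M\lambda_0\sqrt\delta=\frac{LM}{\alpha N}=L\Big(1+\frac{a\nu}{\alpha T^2}\,\delta\Big).
\]
It follows from \eqref{H3} that
\[
M\lambda(h')-L=L\delta\Big(\frac{a\nu}{\alpha T^2}+\lambda_1+\frac12\Big(\frac{V'}c-p-\frac{4e}T\Big)\Big)+O(\delta^2).
\]
Now $\Psi_N^{-1}(u'',h')=(U'',V')$ with $U''=c(u''/\delta-q)$. Therefore
\[
U''=U'+A\big(V'-\mu(\nu)\big)+O(\delta),\qquad\text{where}\quad
\mu_\ast=c\Big(\frac{4q}L+p+\frac{4e}T-2\lambda_1\Big).
\]
With \eqref{leave} this proves \eqref{conv}. The quantities $U',V',U''$ are bounded, which gives the rest of \eqref{track}.
\end{proof}

\section{The twist of the limit map}\label{limitmap}

\begin{proof}[Proof of Proposition \ref{limittwist}]
Put $\mu=r^2$, $U=rx$ and $V=r^2y$. Then \eqref{limit} becomes
\[
x'=x+rB(y-x^2),\qquad y'=y-x^2+x'^2,\qquad x''=x'+rA(y'-1).
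\]
This map is polynomial in $(r,x,y)$, preserves area, and fixes $(1,1)$ for every $r$. It equals $\mathrm{id}+rX_r$, where $X_r$ is polynomial in $(r,x,y)$ and $X_0$ is the vector field
\begin{align}\label{field}
\dot x=B(y-x^2)+A(y-1),\qquad \dot y=2Bx(y-x^2).
\end{align}
The pair $(x,\dot x)$ is a global coordinate system, and
\[
\ddot x=(A+B)\dot y-2Bx\dot x=-2AB\,x(x^2-1).
\]
With $x=1+\zeta$ and $\omega=2\sqrt{AB}$ this reads
\[
\ddot\zeta+\omega^2\Big(\zeta+\frac32\zeta^2+\frac12\zeta^3\Big)=0 .
\]
By the classical formula for an anharmonic oscillator \cite[\S28]{LL76}, oscillations of small amplitude $\rho$ have frequency
\[
\omega\Big(1+\Big(\frac38\cdot\frac12-\frac5{12}\cdot\frac94\Big)\rho^2+O(\rho^3)\Big)=\omega\Big(1-\frac34\rho^2+O(\rho^3)\Big).
\]
If the coefficient $C_0$ of \eqref{field} at $(1,1)$ were zero, the frequency would be $\omega+O(\rho^3)$. Hence $C_0\ne0$.

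The eigenvalues $\pm i\omega$ of $DX_0(1,1)$ are simple. So there is a complex linear coordinate $z$ centered at $(1,1)$, depending smoothly on $r$ near $0$, in which the map is
\[
z\mapsto\Lambda z+r\sum_{i+j\ge2}g_{ij}(r)z^i\bar z^j,\qquad \Lambda=1+i\omega r+O(r^2),
\]
and in which, at $r=0$, the field $X_0$ is $\dot z=i\omega z+\sum g_{ij}(0)z^i\bar z^j$. For small $r>0$ the multiplier $\Lambda$ is not real, so $|\Lambda|=1$, and $0<\arg\Lambda<\pi/4$. Up to $O(r^2)$, the three denominators in \eqref{birkhoff} are $i\omega r$, $i\omega r$ and $3i\omega r$. Comparing \eqref{birkhoff} with \eqref{hopf}, we find $C=rC_0+O(r^2)$. This is nonzero for small $r>0$.
\end{proof}

\section{Orbit segments along a cap}\label{cap}

In this section we prove Proposition \ref{data}. Extend $\Gamma_c$ slightly beyond its end points as a smooth convex arc symmetric about the horizontal axis. From now on $\gamma$, $n$, $\kappa$ and $k$ refer to this extended arc. In \S\ref{true} we check that the added pieces are never used.

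\subsection{Two involutions}
Parametrize the centers of the Larmor circles that almost touch the arc from outside by
\begin{align}\label{sd}
\xi=\gamma(\sigma)-(R-d)\,n(\sigma),\qquad\text{so that}\quad \Omega=\big(1+(R-d)\kappa(\sigma)\big)\,d\sigma\wedge dd .
\end{align}
Here $d$ is the depth to which the circle penetrates. Taylor's formula gives
\[
|\gamma(s)-\xi|^2=(R-d)^2+(s-\sigma)^2g(s,\sigma,d),
\]
where $g$ is smooth and $g(\sigma,\sigma,0)=Rk(\sigma)$. Put $d=\varepsilon^2$, where $\varepsilon$ may have either sign. By the implicit function theorem, the equation $(s-\sigma)\sqrt g=\varepsilon\sqrt{2R-\varepsilon^2}$ has a smooth solution $s=s(\sigma,\varepsilon)$, and the circle meets the arc at the parameters $s(\sigma,\pm\varepsilon)$. For $\varepsilon>0$ it enters at $s(\sigma,-\varepsilon)$ and exits at $s(\sigma,\varepsilon)$.

Thus $(\sigma,\varepsilon)$ describes a circle with a marked intersection point $\gamma(s)$, where $s=s(\sigma,\varepsilon)$. Define $\theta$ near $0$ by \eqref{center}. Since $R\sin\theta=\frac12\pa_s|\gamma(s)-\xi|^2$, we have
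\begin{align}\label{stheta}
s=\sigma+\sqrt{2/k(\sigma)}\;\varepsilon+O(\varepsilon^2),\qquad \theta=\sqrt{2k(\sigma)}\;\varepsilon+O(\varepsilon^2).
\end{align}
So $(s,\theta)$ is a second coordinate system near the segment $\Sigma=\{|\sigma|\le\ell,\ \varepsilon=0\}$. All constructions below take place in a small neighborhood of $\Sigma$.

Consider the smooth involutions $\iota_1:(\sigma,\varepsilon)\mapsto(\sigma,-\varepsilon)$ and $\iota_2:(s,\theta)\mapsto(s,-\theta)$, and put $G=\iota_1\circ\iota_2$. For $\varepsilon>0$, the map $G$ sends a circle to the circle that follows it after one reflection. It preserves $\Omega$ by \eqref{area} and \eqref{sd}, and $G\circ\iota_1=\iota_1\circ G^{-1}$. By \eqref{stheta},
\begin{align}\label{Gfirst}
G^{\pm1}(\sigma,\varepsilon)=\big(\sigma\pm w(\sigma)\varepsilon+O(\varepsilon^2),\ \varepsilon+O(\varepsilon^2)\big),\qquad w=\sqrt{8/k}.
\end{align}
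The reflection in the horizontal axis acts by $m(\sigma,\varepsilon)=(-\sigma,-\varepsilon)$. It commutes with both involutions, and hence with $G$.

\subsection{A normal form}
We call a function {\it even} or {\it odd} according to its parity in $\varepsilon$.

\begin{lem}\label{normal}
There are smooth coordinates $(t,\eta)$ near $\Sigma$ in which $G$ has the form \eqref{H1}. The function $t$ is even, $\eta$ is odd, both change sign under $m$, and
\begin{align}\label{teta}
t=\int_0^\sigma k(s)^{2/3}\,ds+O(\varepsilon^2),\qquad \eta=\sqrt8\,k(\sigma)^{1/6}\varepsilon+O(\varepsilon^3).
\end{align}
\end{lem}
\begin{proof}
For a smooth function $\phi$ put
\[
\nabla\phi=\tfrac12(\phi\circ G-\phi\circ G^{-1}),\qquad \Delta\phi=\phi\circ G-2\phi+\phi\circ G^{-1}.
\]
If $\phi$ is even, then $\nabla\phi$ is odd and $\Delta\phi$ is even. Both operators commute with composition by $m$. We also have the identities
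\begin{align}\label{ident}
\phi\circ G=\phi+\nabla\phi+\tfrac12\Delta\phi,\qquad (\nabla\phi)\circ G=\nabla\phi+\tfrac12\big(\Delta\phi+(\Delta\phi)\circ G\big).
\end{align}
We will find an even function $t$ with $\Delta t=O(\varepsilon^6)$, and take $\eta=\nabla t$.

\medskip
\noindent{\bf Step 1.} By parity, $\Delta\sigma=e_1(\sigma)\varepsilon^2+O(\varepsilon^4)$, and the symmetry $m$ gives $e_1(-\sigma)=-e_1(\sigma)$. For a function $f(\sigma)$, Taylor's formula, \eqref{Gfirst} and parity give
\[
\Delta f=(w^2f''+e_1f')\varepsilon^2+O(\varepsilon^4).
\]
Let $f$ solve $w^2f''+e_1f'=0$ with $f(0)=0$ and $f'(0)=k(0)^{2/3}$. Then $f'>0$ and $f(-\sigma)=-f(\sigma)$. The functions $x=f(\sigma)$ and $y=\nabla x=f'w\varepsilon+O(\varepsilon^3)$ are coordinates near $\Sigma$, and both change sign under $m$. By \eqref{ident},
\begin{align}\label{order4}
G^{\pm1}(x,y)=\big(x\pm y+O(y^4),\ y+O(y^4)\big).
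\end{align}

\noindent{\bf Step 2.} We identify $f$ from the invariance of $\Omega$. By \eqref{sd}, $\Omega=\varrho(x,y)\,y\,dx\wedge dy$ with $\varrho$ smooth and
\[
\varrho(x,0)=\frac{2Rk}{f'^3w^2}=\frac{Rk^2}{4f'^3}.
\]
By \eqref{order4}, pulling back by $G$ multiplies $y\,dx\wedge dy$ by $1+O(y^3)$, while $\varrho\circ G=\varrho+y\,\pa_x\varrho+O(y^2)$. So $\pa_x\varrho(x,0)=0$. Hence $k^2/f'^3$ is constant, and $f'=k^{2/3}$.

\medskip
\noindent{\bf Step 3.} By parity and symmetry, $\Delta x=e_2(x)y^4+O(y^6)$ with $e_2(-x)=-e_2(x)$. Let $\psi''=-e_2$ with $\psi(0)=\psi'(0)=0$, and put $t=x+\psi(x)y^2$. Then $t$ is even and changes sign under $m$. By \eqref{order4},
\[
\Delta\big(\psi(x)y^2\big)=\psi''(x)y^4+O(y^5).
\]
Thus $\Delta t=O(y^5)$, and since $\Delta t$ is even, $\Delta t=O(y^6)$. Finally $\eta=\nabla t=y+O(y^3)$. This proves \eqref{teta}, and \eqref{H1} follows from \eqref{ident}.
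\end{proof}

A smooth even function of $\varepsilon$, depending smoothly on $\sigma$, is a smooth function of $(\sigma,\varepsilon^2)$ by Whitney's theorem \cite{Wh43}. So $t$ and $\eta^2$ extend to smooth functions of the center \eqref{sd} for small $d$ of either sign, with
\begin{align}\label{tZ}
t=\int_0^\sigma k^{2/3}\,ds+O(d),\qquad \eta^2=8k(\sigma)^{1/3}d+O(d^2).
\end{align}
For $d>0$, the reflection $(\sigma,d)\mapsto(-\sigma,d)$ changes the sign of $t$ and preserves $\eta^2$. We set $T=\int_{\Gamma_c}k^{2/3}\,ds$.

\subsection{The junctions}
Describe the centers of the circles that skip along the lower and the upper side by
\begin{align}\label{charts}
\xi_-(u,h)=P_-+(u,\,h-R),\qquad \xi_+(u,h)=P_+-(u,\,h-R),
\end{align}
respectively. In both charts $\Omega=du\wedge dh$, and $u$ increases in the direction of motion. The circle with center $\xi_\pm(u,h)$ meets the line containing the side at the positions $u-\lambda(h)/2$ and $u+\lambda(h)/2$, where
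\[
\lambda(h)=2\sqrt{2Rh-h^2}.
\]
A reflection in this line acts by $(u,h)\mapsto(u+\lambda(h),h)$. The function $\lambda$ satisfies \eqref{H3} with $\lambda_0=\sqrt{8R}$.

We now compare $\xi_-(u,h)$ with \eqref{sd}. On the line $u=0$ we have $\sigma=-\ell$ and $d=h$. The Euclidean gradients of $\sigma$ and $d$ are $\gamma'(\sigma)/(1+(R-d)\kappa)$ and $n(\sigma)$. Since $\gamma'(-\ell)=(1,0)$ and $n'=-\kappa\gamma'$, it follows that
\[
\sigma=-\ell+\frac u{Rk_\ast}+O_2,\qquad \pa_ud=-\frac{\kappa_\ast u}{Rk_\ast}+O_2,\qquad d=h-\frac{\kappa_\ast u^2}{2Rk_\ast}+O_3 .
\]
Let $\tau(u,h)$ and $Z(u,h)$ be the values of $t+T/2$ and $\eta^2$ at $\xi_-(u,h)$. By \eqref{tZ},
\[
\tau=bu+b_1h+O_2,\qquad Z=a(h-cu^2)+a_1uh+a_2h^2+O_3
\]
for some constants $a_1,a_2,b_1$, where
\begin{align}
a=8k_\ast^{1/3},\qquad b=\beta k_\ast^{-1/3},\qquad c=\frac{\beta\kappa_\ast}{2k_\ast}.
\end{align}
The curvature jump enters here: $c>0$ because $\kappa_\ast>0$. Completing the square gives \eqref{H2}. We have obtained passage data, and their ratio is
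\[
\frac{L\sqrt a}{T\lambda_0}=\frac{L\beta^{1/2}k_\ast^{1/6}}T=\alpha(\beta).
\]
By construction, the circle centered at $\xi_-(u,h)$ has coordinates $(t,\eta)=\Phi_-(u,h)$, where we take $\eta>0$. The point $\xi_+(u,h)$ is the mirror image of $\xi_-(-u,h)$, so the circle centered there has coordinates $\Phi_+(u,h)$.

\subsection{Proof of Proposition \ref{data}}\label{true}
For small $(u,h)$ with $h>0$ and $u<\lambda(h)/2$, identify $(u,h)$ with the point of $\cM$ that leaves the lower side along the circle centered at $\xi_-(u,h)$. This is our chart. It remains to check that the reflections encoded by $\Pi_{M,N}$ form a regular orbit segment in $Q$. Let $(u,h)\in\Psi_N(D)$, with $N$ large.

By \eqref{track}, both $\lambda(h)$ and $\lambda(h')$ are comparable to $1/N$, while $u,u',u''=O(N^{-2})$. So $(u,h)$ and $(u'',h')$ belong to the chart, and the starting point is an interior point of the lower side.

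Let $(\sigma_j,\varepsilon_j)$ correspond to $(t_j,\eta_j)$. By \eqref{track} and \eqref{teta}, we have $|\sigma_j|\le\ell+O(N^{-2})$, and $\varepsilon_j$ is comparable to $1/N$. For $1\le j\le N$, the $j$-th reflection occurs at
\[
s_j=s(\sigma_{j-1},\varepsilon_{j-1})=s(\sigma_j,-\varepsilon_j).
\]
By \eqref{stheta} there is $c_1>0$ such that $\sigma_{j-1}+c_1/N\le s_j\le\sigma_j-c_1/N$. Therefore $-\ell<s_1<\dots<s_N<\ell$, and these $N$ reflections lie on the true cap.

The next $M$ reflections have positions $u'+(j-\frac12)\lambda(h')$, $1\le j\le M$, measured from $P_+$. The first position is positive, and the last equals $L+u''-\lambda(h')/2<L$. So they all lie in the interior of the upper side.

All these reflections are transversal. Consecutive reflection points $P,P'$ follow each other counterclockwise at distance $O(1/N)$. The short clockwise arc from $P$ to $P'$ lies to the left of the chord $PP'$ and makes an angle $O(1/N)$ with it. Apart from its end points, it thus lies in the open triangle spanned by $P$, $P'$ and the center of $Q$. By convexity this triangle is in the interior of $Q$. Hence the segment is a regular billiard trajectory.

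Its final center is $\xi_+(u''+L,h')=-\xi_-(u'',h')$. Therefore $I\circ F^{M+N}(u,h)=(u'',h')=\Pi_{M,N}(u,h)$. \qed

\section{Orbit segments in the stadium of revolution}

\begin{proof}[Proof of Theorem \ref{capsule}]
Let the core segment of $K_L$ be $-L\le z\le0$ on the $z$-axis. Fix $J\in(0,1)$ and put $v_\ast=\sqrt{1-J^2}$. We regard the billiard map $F$ as acting on oriented lines with unit direction $v$ and angular momentum $J$, modulo rotations about the axis. Let $I$ now be the reflection in the plane $z=-L/2$. It preserves $J$ and commutes with $F$. We construct passage data as in Proposition \ref{data}.

\medskip
\noindent{\bf The cylinder.} Let $\rho$ be the distance from a line to the axis, and let $z_0$ be the height at which it is attained. Then $J^2=\rho^2(1-v_z^2)$. The pair $(z_0,v_z)$ determines the line up to rotation, and $F$ preserves the reduced symplectic form $dz_0\wedge dv_z$. For $v_z\neq0$ put
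\[
u=z_0\operatorname{sgn}v_z,\qquad h=v_\ast-|v_z| .
\]
Then this form is $-du\wedge dh$ for both signs of $v_z$. The function
\[
\chi(h):=1-\rho^2=1-\frac{J^2}{1-(v_\ast-h)^2}
\]
is smooth near $0$, with $\chi(0)=0$ and $\chi'(0)=2v_\ast/J^2>0$. A chord of the unit cylinder has horizontal length $2\sqrt\chi$. So a reflection in the cylinder acts by $(u,h)\mapsto(u+\lambda(h),h)$, where
\[
\lambda(h)=\frac{2\sqrt{\chi(h)}\,|v_z|}{\sqrt{1-v_z^2}}.
\]
This satisfies \eqref{H3} with $\lambda_0=2\sqrt{\chi'(0)}\,v_\ast/J$.

\medskip
\noindent{\bf The hemisphere.} Let $r$ be the distance from the line to the origin, where $r$ is close to $1$. In the plane through the line and the origin, let $t$ be the polar angle of the point of the line nearest to the origin. We measure it in the direction of motion, starting from the direction of steepest ascent. Reflections in the unit sphere preserve this plane and $r$, and act by
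\[
G(t,\eta)=(t+\eta,\eta),\qquad \eta=2\arccos r .
\]
The reflection point has polar angle $t+\eta/2$, and the upper hemisphere corresponds to angles in $(-\pi/2,\pi/2)$. We take $T=\pi$.

\medskip
\noindent{\bf The junction.} We have
\[
1-r^2=1-\rho^2-z_0^2(1-v_z^2)=\chi(h)-\frac{J^2u^2}{1-\chi(h)} .
\]
Moreover $\eta^2$ is an analytic function of $1-r^2$, equal to $4(1-r^2)$ to first order. Hence $Z=\eta^2$ satisfies \eqref{H2} with $a=4\chi'(0)$, $c=J^2/\chi'(0)$ and $q=0$.

The point of the line nearest to the origin has height $z_0(1-v_z^2)$. The plane has inclination $\arccos(J/r)$, so this height also equals $\sqrt{r^2-J^2}\cos t$. In addition, $v_z$ has the sign of $-\sin t$. Put
\[
\tau(u,h)=\arcsin\frac{J^2u}{(1-\chi(h))\sqrt{r^2-J^2}}=\frac{J^2}{v_\ast}\,u+O_2 .
\]
Then $\tau$ satisfies \eqref{H2} with $b=J^2/v_\ast$ and $e=0$. We have $(t,\eta)=\Phi_-(u,h)$ for rising lines and $(t,\eta)=\Phi_+(u,h)$ for descending lines. The ratio of these data is
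\[
\alpha=\frac{L\sqrt a}{\pi\lambda_0}=\frac{LJ}{\pi\sqrt{1-J^2}} .
\]

Consider a resonant sequence and a rising line $(u,h)\in\Psi_N(D)$, with $N$ large. By \eqref{track}, the line starts on the cylindrical wall, at height $u-\lambda(h)/2\in(-L,0)$. The $N$ angles $t_j+\eta_j/2$, $0\le j<N$, lie in $(-\pi/2,\pi/2)$. The $M$ depths $u'+(j-\frac12)\lambda(h')$, $1\le j\le M$, lie in $(0,L)$. So all reflections are transversal and occur on $\pa K_L$, away from the two junction circles. Since $K_L$ is convex, they form a billiard trajectory, and $\Pi_{M,N}=I\circ F^{M+N}$.

The proof of Theorem \ref{arith} now applies without change, and gives infinitely many islands when $\alpha\in\cW$. The map $J\mapsto\alpha$ is a diffeomorphism from $(0,1)$ onto $(0,\infty)$, so this holds for almost every $J$. Finally, each twist point persists under a small change of $J$, so the set of $J$ with an island is open.
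\end{proof}

\end{document}
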